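\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\dx}{\,\mathrm{d}x}
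\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\intD}[1]{\int_D #1 \dx}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intOe}[1]{\int_{\Ome} #1 \dx}

\begin{document}

\title{A short proof of $\Gamma$--convergence\\ for nearly incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bella, Feireisl, and Oschmann on the low Mach number limit of the compressible Navier--Stokes system in Mosco convergent domains. The velocities are compared directly with the strong solution of the target problem by completing a square, so that no Reynolds stress, dissipative solution, or weak--strong uniqueness theorem is needed.
\end{abstract}

\section{Introduction}
\label{P}

Bella, Feireisl, and Oschmann \cite{BFO} showed that the incompressible limit of a viscous fluid is unaffected by perturbations of the domain that vanish in the sense of Mosco. The aim of this note is to prove their theorem without passing to the limit in any quadratic function of the velocity.

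Let $D \subset R^d$, $d \in \{2,3\}$, be a ball containing the domains $\Ome$, $\ep > 0$. The density $\vre$ and the velocity $\vue$ solve
\begin{equation} \label{P1}
\begin{aligned}
\partial_t \vre + \Div (\vre \vue) &= 0, \\
\partial_t (\vre \vue) + \Div (\vre \vue \otimes \vue) + \frac{1}{\Ma^2(\ep)} \Grad p(\vre) &= \Div \bS(\Grad \vue) + \vre \vf, \\
\vue|_{\partial \Ome} &= 0
\end{aligned}
\end{equation}
in $(0,T) \times \Ome$, where
\[
\bS(\Grad \vv) = \mu \Big( \Grad \vv + \Grad^t \vv - \frac{2}{d} \Div \vv \, \mathbb{I} \Big) + \eta \, \Div \vv \, \mathbb{I}, \quad \mu > 0,\ \eta \geq 0.
\]
The force $\vf$ belongs to $L^\infty((0,\infty) \times D; R^d)$. If it is given only on a finite time interval, we extend it by zero. The pressure $p \in C[0,\infty) \cap C^1(0,\infty)$ satisfies
\begin{equation} \label{P2}
p' > 0 \ \mbox{in}\ (0,\infty), \quad
0 < \liminf_{\vr \to \infty} \frac{p(\vr)}{\vr^\gamma} \leq \limsup_{\vr \to \infty} \frac{p(\vr)}{\vr^\gamma} < \infty, \quad \gamma > \frac{d}{2}.
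\end{equation}
Throughout the text, vector fields given on a subdomain of $D$ are extended by zero.

\subsection{Convergence of the domains}

For a domain $\Omega \subset D$ of class $C^2$, we write
\[
\mathcal{V} = \{ \bfphi \in C^1_c(\Omega; R^d) \mid \Div \bfphi = 0 \}, \quad
V = \{ \bfphi \in W^{1,2}_0(\Omega; R^d) \mid \Div \bfphi = 0 \}.
\]
On a bounded Lipschitz domain, the smooth compactly supported solenoidal fields are dense in the solenoidal subspace of $W^{1,q}_0$, $1 < q < \infty$, see \cite[Chapter II, Lemma 2.2.3]{Sohr}. In particular, $\mathcal{V}$ is dense in $V$.

\begin{Definition}[\bf Mosco convergence] \label{DP1}
Following \cite{BFO}, we write $\Ome \stackrel{\mathcal{M}_2}{\to} \Omega$ under the following three conditions.
\begin{itemize}
\item {\bf (M1)} If $\ep_n \to 0$ and $\bfphi_n \in W^{1,2}_0(\Omega_{\ep_n}; R^d)$ converge weakly in $W^{1,2}_0(D; R^d)$, then the limit lies in $W^{1,2}_0(\Omega; R^d)$.
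\item {\bf (M2)} Each $\bfphi \in \mathcal{V}$ is the strong limit in $W^{1,2}_0(D; R^d)$ of fields $\bfphi_\ep \in W^{1,2}_0(\Ome; R^d)$ with $\Div \bfphi_\ep = 0$.
\item {\bf (M2bis)} There is a positive function $h(\ep) \to 0$ such that these fields can be chosen in $W^{1,r}_0(\Ome; R^d)$ for some $r > \frac{d \gamma}{2\gamma - d}$, with
\[
\limsup_{\ep \to 0} h(\ep) \| \bfphi_\ep \|_{W^{1,r}_0(\Ome; R^d)} < \infty.
\]
\end{itemize}
\end{Definition}

We may assume $r < \infty$. The restriction on $r$ will be used in the equivalent form
\begin{equation} \label{P3}
\frac{1}{\gamma} + \frac{1}{r} < \frac{2}{d}.
\end{equation}

\subsection{Weak solutions to the compressible system}

Let $P$ be a pressure potential, meaning $P'(\vr) \vr - P(\vr) = p(\vr)$.

\begin{Definition}[\bf Weak solution] \label{DP2}
A \emph{weak solution} of \eqref{P1} with initial density $\vr_{0,\ep}$ and initial momentum $\vm_{0,\ep}$ is a pair $(\vre, \vue)$ with the properties listed below.
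\begin{itemize}
\item {\bf Integrability.} We have $0 \leq \vre \in L^\infty(0,T; L^\gamma(\Ome))$, $\vue \in L^2(0,T; W^{1,2}_0(\Ome; R^d))$, and $\vre \vue \in L^\infty(0,T; L^{\frac{2\gamma}{\gamma+1}}(\Ome; R^d))$.
\item {\bf Equation of continuity.} For all $\zeta \in C^1_c([0,T) \times \Ov{\Omega}_\ep)$,
\begin{equation} \label{P4}
\int_0^T \intOe{ \vre \big[ \partial_t \zeta + \vue \cdot \Grad \zeta \big] } \dt + \intOe{ \vr_{0,\ep} \zeta(0) } = 0.
\end{equation}
\item {\bf Momentum equation.} For all $\bfPhi \in C^1_c([0,T) \times \Ome; R^d)$,
\begin{multline} \label{P5}
\int_0^T \int_{\Ome} \Big[ \vre \vue \cdot \partial_t \bfPhi + \vre \vue \otimes \vue : \Grad \bfPhi + \frac{p(\vre)}{\Ma^2(\ep)} \Div \bfPhi \\
- \bS(\Grad \vue) : \Grad \bfPhi + \vre \vf \cdot \bfPhi \Big] \dx \dt + \intOe{ \vm_{0,\ep} \cdot \bfPhi(0) } = 0.
\end{multline}
\item {\bf Energy inequality.} For a.a. $\tau \in (0,T)$,
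\begin{multline} \label{P6}
\intOe{ \Big[ \frac12 \vre |\vue|^2 + \frac{P(\vre)}{\Ma^2(\ep)} \Big](\tau) } + \int_0^\tau \intOe{ \bS(\Grad \vue) : \Grad \vue } \dt \\
\leq \intOe{ \Big[ \frac{|\vm_{0,\ep}|^2}{2 \vr_{0,\ep}} + \frac{P(\vr_{0,\ep})}{\Ma^2(\ep)} \Big] } + \int_0^\tau \intOe{ \vre \vf \cdot \vue } \dt.
\end{multline}
\end{itemize}
\end{Definition}

\begin{Remark} \label{RP1}
Exactly as in \cite[Section 3.2]{BFO}, the identity \eqref{P5} is understood to hold also for the solenoidal fields $\bfPhi = \psi(t) \bfphi_\ep(x)$, with $\psi \in C^1_c[0,T)$ and $\bfphi_\ep$ from Definition \ref{DP1}. If each $\Ome$ is Lipschitz, with no uniformity in $\ep$, this follows from the density result quoted above with $q = \max\{2,r\}$. For irregular $\Ome$, it is taken for granted in \cite{BFO}. We likewise regard it as part of the notion of weak solution and do not derive it.
\end{Remark}

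\subsection{Main result}

\subsubsection{Initial data and the target problem}

The data are \emph{well--prepared} if there are a constant $\Ov{\vr} > 0$ and a field $\vu_0 \in V$ such that
\begin{equation} \label{P7}
\begin{gathered}
\frac{1}{\Ma^2(\ep)} \intOe{ H(\vr_{0,\ep}) } \to 0, \quad \mbox{where}\ H(\vr) = P(\vr) - P'(\Ov{\vr})(\vr - \Ov{\vr}) - P(\Ov{\vr}), \\
\vm_{0,\ep} \to \Ov{\vr} \vu_0 \ \mbox{in}\ L^2(D; R^d), \quad
\intOe{ \frac{|\vm_{0,\ep}|^2}{\vr_{0,\ep}} } \to \intO{ \Ov{\vr} |\vu_0|^2 }.
\end{gathered}
\end{equation}

The limit is the \emph{strong solution} of the incompressible Navier--Stokes system given by the classical $L^2$ theory, see \cite[Chapter III, Theorems 3.10 and 3.11]{Temam} or \cite[Chapter V]{BoFa}. For $\Omega$ bounded of class $C^2$, $\vu_0 \in V$, and $\vf$ bounded, this theory provides a maximal time $T_{\rm max} \in (0,\infty]$, infinite if $d = 2$, and a unique field $\vu$ such that, for all $T < T_{\rm max}$,
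\begin{gather}
\vu \in C([0,T]; V) \cap W^{1,2}(0,T; L^2(\Omega; R^d)) \cap L^2(0,T; W^{2,2}(\Omega; R^d)), \quad \vu(0) = \vu_0, \label{P8} \\
\intO{ \Big[ \Ov{\vr} \big( \partial_t \vu + \vu \cdot \Grad \vu - \vf \big) \cdot \vw + \bS(\Grad \vu) : \Grad \vw \Big] } = 0
\ \mbox{for a.a.}\ t \ \mbox{and all}\ \vw \in V. \label{P9}
\end{gather}

\subsubsection{Convergence}

\begin{mdframed}
\begin{Theorem}[{\bf Incompressible limit}, \cite{BFO}] \label{TP1}
Let $\Ome \stackrel{\mathcal{M}_2}{\to} \Omega$, with $\Omega$ of class $C^2$. Let $\vf$ be bounded, let $p$ satisfy \eqref{P2}, and assume
\begin{equation} \label{P10}
\limsup_{\ep \to 0} \Ma^{\frac{2}{\gamma}}(\ep) \, h^{-1}(\ep) < \infty.
\end{equation}
For $0 < T < T_{\rm max}$, let $(\vre, \vue)$ be weak solutions of \eqref{P1} in $(0,T) \times \Ome$ with well--prepared data, and put $\vre = \Ov{\vr}$ in $D \setminus \Ome$. Then
\begin{align}
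\vre \to \Ov{\vr} \ &\mbox{in}\ L^\infty(0,T; L^\gamma(D)), \label{P11} \\
\vue \to \vu \ &\mbox{in}\ L^2((0,T) \times D; R^d) \ \mbox{and weakly in}\ L^2(0,T; W^{1,2}_0(D; R^d)), \label{P12}
\end{align}
where $\vu$ is the strong solution \eqref{P8}, \eqref{P9}.
\end{Theorem}
\end{mdframed}

\begin{Remark} \label{RP2}
This is \cite[Theorem 1.3]{BFO}, which assumes in addition that $\Omega$ is of class $C^{2+\nu}$ and that $\vu_0 \in W^{1,q}$ for all $q < \infty$. The proof below also gives $\vue \to \vu$ \emph{strongly} in $L^2(0,\tau; W^{1,2}_0(D; R^d))$ for every $\tau < T$.
\end{Remark}

The proof in \cite{BFO} has two stages. First, weak limits of the convective term and of the kinetic energy produce a dissipative solution with a positive semidefinite Reynolds stress. This solution is then identified by the weak--strong uniqueness theorem of Abbatiello and Feireisl \cite{AbFe}. The later extensions to heat conducting fluids \cite{BaCh} and to Brinkman's law \cite{BLMO} keep both stages, and each proves its own uniqueness theorem.

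Here, we replace the density by a constant and leave the quadratic terms as they are. The resulting momentum residuals are uniformly bounded functionals on one fixed space, so they can be tested with the strong solution. Adding the energy inequality with a time weight, we obtain a positive definite quadratic form in $\vue - \vu$ plus an affine remainder. Weak convergence is enough to remove the remainder.

The individual ingredients are known. The energy bounds, the product test functions, the separation of large densities, and the use of (M1) on time averages come from \cite{BFO}, and are proved again below. The final identity is a form of the relative energy computation of Prodi \cite{Prodi} and Serrin \cite{Serrin}. See \cite{FJN} for its compressible version and, e.g., \cite{ENO} for its direct use in a low Mach number limit on a fixed domain. Absorbing the convective term by an exponential weight is familiar from the local monotonicity method, see Menaldi and Sritharan \cite{MeSr}.

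Section \ref{B} contains the energy estimates and the proof of \eqref{P11}. Section \ref{C} proves \eqref{P12}.

\section{Uniform bounds}
\label{B}

Dividing the equations by $\Ov{\vr}$ and taking $\vre / \Ov{\vr}$ as the new density, we may assume $\Ov{\vr} = 1$. This only rescales $p$, $P$, $\mu$, $\eta$ and the data. We write $\| \cdot \|_q$ for the norm of $L^q(D)$ and set
\[
Z = L^2(0,T; W^{1,2}_0(D; R^d)).
\]
The constants hidden in $\lesssim$ are independent of time and of small $\ep$. Note that $\Ma(\ep) \to 0$ by \eqref{P10}.

Two elementary inequalities will be used repeatedly. For $\vv \in W^{1,2}_0(D; R^d)$, integration by parts gives
\begin{equation} \label{B1}
\intD{ \bS(\Grad \vv) : \Grad \vv } = \mu \| \Grad \vv \|_2^2 + \Big( \mu - \frac{2\mu}{d} + \eta \Big) \| \Div \vv \|_2^2 \geq \mu \| \Grad \vv \|_2^2.
\end{equation}
H\"older's inequality and the embedding $W^{1,2}(D) \hookrightarrow L^{\frac{2s}{s-1}}(D)$ give
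\begin{equation} \label{B2}
\intD{ |g| \, |v| \, |w| } \lesssim \| g \|_s \| v \|_{W^{1,2}(D)} \| w \|_{W^{1,2}(D)} \quad \mbox{for each fixed}\ s > \frac{d}{2}.
\end{equation}

We have $P(\vr) = \vr \int_1^\vr p(z) z^{-2} \,\mathrm{d}z + P(1) \vr$ and $P''(\vr) = p'(\vr)/\vr > 0$. Hence $H$ is continuous on $[0,\infty)$ and positive except at $\vr = 1$. By \eqref{P2}, $H(\vr) \gtrsim \vr^\gamma$ for large $\vr$. Therefore, for every $\delta > 0$,
\begin{equation} \label{B3}
|\vr - 1|^\gamma \leq c(\delta) H(\vr) \quad \mbox{whenever}\ \vr \geq 0,\ |\vr - 1| \geq \delta.
\end{equation}

The choice $\zeta = \zeta(t)$ in \eqref{P4} shows that the mass in $\Ome$ is conserved, and \eqref{P7}, \eqref{B3} show that it is bounded uniformly in $\ep$. Conservation of mass allows us to replace $P$ by $H$ in \eqref{P6}. Setting
\[
E_\ep(\tau) = \intD{ \Big[ \frac12 \vre |\vue|^2 + \frac{H(\vre)}{\Ma^2(\ep)} \Big](\tau) }
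\]
and using \eqref{P7}, we obtain
\begin{equation} \label{B4}
E_\ep(\tau) + \int_0^\tau \intD{ \Big[ \bS(\Grad \vue) : \Grad \vue - \vre \vf \cdot \vue \Big] } \dt \leq \frac12 \| \vu_0 \|_2^2 + o(1)
\end{equation}
for a.a. $\tau$, with $o(1)$ independent of $\tau$. In particular, $Y_\ep = \operatorname{ess\,sup}_\tau E_\ep(\tau)$ is finite. By the Cauchy--Schwarz inequality and the mass bound, $\| \vre \vf \cdot \vue \|_1 \lesssim \sqrt{Y_\ep}$. Thus $Y_\ep \lesssim 1 + \sqrt{Y_\ep}$, and \eqref{B1}, \eqref{B4} yield
\begin{equation} \label{B5}
\| \vue \|_Z \lesssim 1, \qquad \intD{ H(\vre(t)) } \lesssim \Ma^2(\ep) \ \mbox{for a.a.}\ t.
\end{equation}

By \eqref{B3} and \eqref{B5}, $\| \vre(t) - 1 \|_\gamma^\gamma \lesssim \delta^\gamma + c(\delta) \Ma^2(\ep)$. Letting first $\ep \to 0$ and then $\delta \to 0$ proves \eqref{P11}. The same two inequalities with $\delta = 1$ control the set where the density is large:
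\begin{equation} \label{B6}
|A_\ep(t)| \leq \int_{A_\ep(t)} \vre^\gamma(t) \dx \lesssim \Ma^2(\ep), \quad \mbox{where}\ A_\ep(t) = \{ x \in D \mid \vre(t,x) > 2 \}.
\end{equation}

\section{Convergence}
\label{C}

We draw one conclusion from each of \eqref{P4}, \eqref{P5}, \eqref{P6}, and then combine the three.

\subsection{The equation of continuity}

We claim that
\begin{equation} \label{C1}
\ep_n \to 0,\ \vu_{\ep_n} \to \vv \ \mbox{weakly in}\ Z \quad \Rightarrow \quad \vv \in L^2(0,T; V).
\end{equation}
For $\zeta \in C^1_c((0,T) \times D)$, equation \eqref{P4} can be written as
\[
\int_0^T \intD{ \vue \cdot \Grad \zeta } \dt = \int_0^T \intD{ (1 - \vre) \big( \partial_t \zeta + \vue \cdot \Grad \zeta \big) } \dt.
\]
The right--hand side tends to zero by \eqref{P11}, \eqref{B5}, and \eqref{B2} with $s = \gamma$. Hence $\Div \vv = 0$.

Next, the average of $\vu_{\ep_n}$ over any time interval lies in $W^{1,2}_0(\Omega_{\ep_n}; R^d)$ and converges weakly to the average of $\vv$. By (M1), the latter lies in $W^{1,2}_0(\Omega; R^d)$. So does $\vv(t)$ at every Lebesgue point $t$, and \eqref{C1} follows.

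\subsection{The momentum equation}

Consider the space
\[
X = \Big\{ \bfPhi \in C([0,T]; V) \cap W^{1,2}(0,T; L^2(D; R^d)) \ \Big|\ \bfPhi(T) = 0 \Big\}
\]
with its natural norm. For $\vv \in Z$ and $\bfPhi \in X$, define the residual of the incompressible momentum equation,
\[
\mathcal{N}[\vv; \bfPhi] = \int_0^T \intD{ \Big[ \vv \cdot \partial_t \bfPhi + \big( \vv \otimes \vv - \bS(\Grad \vv) \big) : \Grad \bfPhi + \vf \cdot \bfPhi \Big] } \dt + \intD{ \vu_0 \cdot \bfPhi(0) }.
\]
We claim that
\begin{equation} \label{C2}
\mathcal{N}[\vue; \bfPhi] \to 0 \quad \mbox{for every}\ \bfPhi \in X.
\end{equation}

By \eqref{B5} and \eqref{B2} with $s = 2$, we have $|\mathcal{N}[\vue; \bfPhi]| \lesssim \| \bfPhi \|_X$. It is therefore enough to treat the products
\[
\bfPhi = \psi(t) \bfphi(x), \quad \psi \in C^1_c[0,T),\ \bfphi \in \mathcal{V},
\]
because their span is dense in $X$. To see the density, extend $\bfPhi \in X$ by zero for $t > T$, shift it to the left, and mollify in time. This approximates $\bfPhi$ by elements of $C^1_c([0,T); V)$. The expansion of such an element in an orthonormal basis of $V$ chosen from $\mathcal{V}$ converges in $C^1([0,T]; V)$, since the associated projections tend to the identity uniformly on compact sets.

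Given $\psi$ and $\bfphi$, take $\bfphi_\ep$ from Definition \ref{DP1} and subtract \eqref{P5}, tested with $\psi \bfphi_\ep$, from $\mathcal{N}[\vue; \psi \bfphi]$:
\begin{align*}
\mathcal{N}[\vue; \psi \bfphi]
&= \psi(0) \intD{ \big[ \vu_0 \cdot \bfphi - \vm_{0,\ep} \cdot \bfphi_\ep \big] }
- \int_0^T \psi \intD{ \bS(\Grad \vue) : \Grad (\bfphi - \bfphi_\ep) } \dt \\
&\quad + \int_0^T \intD{ (\psi' \vue + \psi \vf) \cdot \big[ (\bfphi - \bfphi_\ep) + (1 - \vre) \bfphi_\ep \big] } \dt \\
&\quad + \int_0^T \psi \intD{ (1 - \vre) \vue \otimes \vue : \Grad \bfphi } \dt \\
&\quad + \int_0^T \psi \intD{ \vue \otimes \vue : \vre \Grad (\bfphi - \bfphi_\ep) } \dt.
\end{align*}
The terms with the factor $1 - \vre$ tend to zero by \eqref{P11}, \eqref{B5}, and \eqref{B2} with $s = \gamma$. The other terms of the first two lines tend to zero by (M2), \eqref{P7}, and \eqref{B5}. In view of \eqref{B2} and \eqref{B5}, the last line does so as soon as
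\begin{equation} \label{C3}
\vre \Grad (\bfphi - \bfphi_\ep) \to 0 \ \mbox{in}\ L^\infty(0,T; L^s(D; R^{d \times d})) \ \mbox{for some}\ s > \frac{d}{2}.
\end{equation}
By \eqref{P3}, we can fix $s \in (\frac{d}{2}, 2)$ such that $\kappa = \frac1s - \frac1\gamma - \frac1r > 0$. We use $\vre \leq 2$ outside $A_\ep = A_\ep(t)$, and H\"older's inequality with \eqref{B6} and (M2bis) on $A_\ep$:
\begin{align*}
\| \vre \Grad (\bfphi - \bfphi_\ep) \|_s
&\leq 2 \| \Grad (\bfphi - \bfphi_\ep) \|_s + \| \vre \|_{L^\gamma(A_\ep)} \| \Grad (\bfphi - \bfphi_\ep) \|_r \, |A_\ep|^\kappa \\
&\lesssim \| \Grad (\bfphi - \bfphi_\ep) \|_2 + \Ma^{\frac{2}{\gamma}}(\ep) \, h^{-1}(\ep) \, \Ma^{2\kappa}(\ep).
\end{align*}
This tends to zero by (M2) and \eqref{P10}, which proves \eqref{C3} and hence \eqref{C2}.

\subsection{The energy inequality}

We first choose a time weight adapted to the strong solution. Recall that $\vu \in C([0,T]; V)$. Ladyzhenskaya's inequality $\| \vw \|_4^2 \lesssim \| \vw \|_2^{2 - d/2} \| \Grad \vw \|_2^{d/2}$ and Young's inequality provide $K > 0$ such that
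\begin{equation} \label{C4}
\left| \intD{ \vw \otimes \vw : \Grad \vu(t) } \right| \leq \| \Grad \vu(t) \|_2 \| \vw \|_4^2 \leq \frac{\mu}{2} \| \Grad \vw \|_2^2 + \frac{K}{2} \| \vw \|_2^2
\end{equation}
for all $t \in [0,T]$ and $\vw \in W^{1,2}_0(D; R^d)$. Put
\[
\theta(t) = e^{K(T-t)} - 1, \quad \mbox{so that} \quad \theta \geq 0, \quad \theta(T) = 0, \quad -\theta' = K (1 + \theta).
\]
For $\vv \in Z$, define
\[
\mathcal{E}[\vv] = \int_0^T \intD{ \Big[ - \frac{\theta'}{2} |\vv|^2 + \theta \, \bS(\Grad \vv) : \Grad \vv - \theta \, \vf \cdot \vv \Big] } \dt - \frac{\theta(0)}{2} \| \vu_0 \|_2^2.
\]

Now drop the term $H(\vre) \geq 0$ in \eqref{B4}, multiply by $-\theta'(\tau) > 0$, and integrate over $(0,T)$. Replacing $\vre$ by $1$ in the kinetic energy and in the force term causes an error $\lesssim \| \vre - 1 \|_{L^\infty(0,T; L^\gamma(D))}$, again by \eqref{B2} and \eqref{B5}. Consequently,
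\begin{equation} \label{C5}
\limsup_{\ep \to 0} \mathcal{E}[\vue] \leq 0.
\end{equation}

\subsection{Completing the square}

By \eqref{P8}, we have $\theta \vu \in X$ and
\[
\frac{\theta(0)}{2} \| \vu_0 \|_2^2 = - \int_0^T \intD{ \Big[ \frac{\theta'}{2} |\vu|^2 + \theta \, \vu \cdot \partial_t \vu \Big] } \dt.
\]
Let $\vv \in Z$ be arbitrary and write $\vw = \vv - \vu$. Adding the definitions of $\mathcal{E}$ and $\mathcal{N}$ and inserting the last identity, we find
\[
\mathcal{E}[\vv] + \mathcal{N}[\vv; \theta \vu]
= \int_0^T \intD{ \Big[ - \frac{\theta'}{2} |\vw|^2 + \theta \Big( (\partial_t \vu - \vf) \cdot \vw + \bS(\Grad \vv) : \Grad \vw + \vv \otimes \vv : \Grad \vu \Big) \Big] } \dt.
\]
Pointwise, $\bS(\Grad \vv) = \bS(\Grad \vw) + \bS(\Grad \vu)$ and
\[
\vv \otimes \vv : \Grad \vu = \vw \otimes \vw : \Grad \vu + (\vu \cdot \Grad \vu) \cdot \vw + (\vv \cdot \Grad \vu) \cdot \vu.
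\]
Therefore
\begin{equation} \label{C6}
\mathcal{E}[\vv] + \mathcal{N}[\vv; \theta \vu] = \mathcal{Q}[\vv - \vu] + \mathcal{L}[\vv],
\end{equation}
where
\begin{align*}
\mathcal{Q}[\vw] &= \int_0^T \intD{ \Big[ - \frac{\theta'}{2} |\vw|^2 + \theta \, \bS(\Grad \vw) : \Grad \vw + \theta \, \vw \otimes \vw : \Grad \vu \Big] } \dt, \\
\mathcal{L}[\vv] &= \int_0^T \theta \intD{ \Big[ (\partial_t \vu + \vu \cdot \Grad \vu - \vf) \cdot (\vv - \vu) + \bS(\Grad \vu) : \Grad (\vv - \vu) + (\vv \cdot \Grad \vu) \cdot \vu \Big] } \dt.
\end{align*}

The form $\mathcal{Q}$ is positive definite. Indeed, \eqref{B1}, \eqref{C4}, and $-\theta' = K(1+\theta)$ give
\begin{equation} \label{C7}
\mathcal{Q}[\vw] \geq \frac12 \int_0^T \Big[ K \| \vw \|_2^2 + \mu \theta \| \Grad \vw \|_2^2 \Big] \dt.
\end{equation}

The functional $\mathcal{L}$ is affine, and it is continuous on $Z$ by \eqref{P8} and \eqref{B2} with $s = 2$. Hence it is weakly continuous. It vanishes for $\vv \in L^2(0,T; V)$: the first two terms cancel by \eqref{P9}, while
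\[
\intD{ (\vv \cdot \Grad \vu) \cdot \vu } = \frac12 \intD{ \vv \cdot \Grad |\vu|^2 } = 0
\]
for $\vv \in \mathcal{V}$ and, by density, for $\vv \in V$. According to \eqref{B5} and \eqref{C1}, every sequence $\ep_n \to 0$ has a subsequence along which $\vu_{\ep_n}$ converges weakly in $Z$ to an element of $L^2(0,T; V)$. Thus
\begin{equation} \label{C8}
\mathcal{L}[\vue] \to 0.
\end{equation}

Finally, take $\vv = \vue$ in \eqref{C6}. By \eqref{C7}, \eqref{C5}, \eqref{C2}, and \eqref{C8},
\begin{multline*}
\limsup_{\ep \to 0} \frac12 \int_0^T \Big[ K \| \vue - \vu \|_2^2 + \mu \theta \| \Grad (\vue - \vu) \|_2^2 \Big] \dt \\
\leq \limsup_{\ep \to 0} \Big( \mathcal{E}[\vue] + \mathcal{N}[\vue; \theta \vu] - \mathcal{L}[\vue] \Big) \leq 0.
\end{multline*}
This is the strong convergence in \eqref{P12}. The weak convergence follows because $\vue$ is bounded in $Z$. As $\theta > 0$ on $[0,T)$, we also obtain the convergence of the gradients stated in Remark \ref{RP2}. Theorem \ref{TP1} is proved. \qed

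\begin{thebibliography}{99}

\bibitem{AbFe}
A.~Abbatiello and E.~Feireisl.
On a class of generalized solutions to equations describing incompressible viscous fluids.
\emph{Ann. Mat. Pura Appl.}, 199:1183--1195, 2020. arXiv:1905.12732.

\bibitem{BaCh}
D.~Basari\'c and N.~Chaudhuri.
Low Mach number limit on perforated domains for the evolutionary Navier--Stokes--Fourier system.
arXiv:2303.10074, 2023.

\bibitem{BFO}
P.~Bella, E.~Feireisl, and F.~Oschmann.
$\Gamma$--convergence for nearly incompressible fluids.
arXiv:2212.06729, 2022.

\bibitem{BLMO}
P.~Bella, F.~Lemming, R.~Marziani, and F.~Oschmann.
Brinkman's law as $\Gamma$--limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains.
arXiv:2505.11213, 2025.

\bibitem{BoFa}
F.~Boyer and P.~Fabrie.
\emph{Mathematical tools for the study of the incompressible Navier--Stokes equations and related models}.
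Springer, New York, 2013.

\bibitem{ENO}
T.~Eiter, \v{S}.~Ne\v{c}asov\'a, and F.~Oschmann.
Weak--strong uniqueness and low Mach number limit for a viscous compressible fluid around a rotating body.
arXiv:2606.02517, 2026.

\bibitem{FJN}
E.~Feireisl, B.~J. Jin, and A.~Novotn\'y.
Relative entropies, suitable weak solutions, and weak--strong uniqueness for the compressible Navier--Stokes system.
\emph{J. Math. Fluid Mech.}, 14:717--730, 2012.

\bibitem{MeSr}
J.-L. Menaldi and S.~S. Sritharan.
Stochastic 2-D Navier--Stokes equation.
\emph{Appl. Math. Optim.}, 46:31--53, 2002.

\bibitem{Prodi}
G.~Prodi.
Un teorema di unicit\`a per le equazioni di Navier--Stokes.
\emph{Ann. Mat. Pura Appl.}, 48:173--182, 1959.

\bibitem{Serrin}
J.~Serrin.
The initial value problem for the Navier--Stokes equations.
In \emph{Nonlinear Problems}, pages 69--98. Univ. of Wisconsin Press, Madison, 1963.

\bibitem{Sohr}
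H.~Sohr.
\emph{The Navier--Stokes equations. An elementary functional analytic approach}.
Birkh\"auser, Basel, 2001.

\bibitem{Temam}
R.~Temam.
\emph{Navier--Stokes equations. Theory and numerical analysis}.
North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
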